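\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem, fullpage, hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{Rainbow Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We prove that the number of Hamiltonian cycles in $K_n$ needed to guarantee a rainbow Hamiltonian cycle (one whose edges come from distinct members of the family) lies between $(1/16-o(1))n^2$ and $(1/4+o(1))n^2$. This determines the order of magnitude in a problem of Dong and Xu. We deduce that $\Theta(kn)$ is the corresponding number for cycles of length at least $k$, for cycles of length divisible by $k$, and for cycles of a given even length $k \ge \log_2 n$.
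\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\EE$ be a family of sets, possibly with repetitions. A set $R$ is \emph{rainbow} for $\EE$ if its elements can be assigned to distinct members of $\EE$, each element to a member that contains it. The members that receive an element are \emph{represented} in $R$.

How many sets with a given property does it take to force a rainbow set with the same property? For many natural properties the answer is linear in the relevant dimension. By B\'ar\'any's theorem~\cite{B82}, it is $d+1$ for subsets of $\mathbb{R}^d$ whose convex hull contains the origin. For matchings of size $n$ in a bipartite graph it is $2n-1$, as shown by Drisko~\cite{D98} and by Aharoni and Berger~\cite{AB}.

For cycles, viewed as edge sets, the answer depends on which lengths are allowed. Given a nonempty $A \subseteq \set{3, \dots, n}$, let $f(n,A)$ be the least $m$ such that any $m$ cycles in $K_n$ with lengths in $A$ have a rainbow cycle with length in $A$. Aharoni, Briggs, Holzman and Jiang~\cite{ABHJ} showed that this number is $n$ when all lengths are allowed, and $2\ceil{n/2}-1$ for the odd lengths. Dong and Xu~\cite{DX} showed that it is $\floor{6(n-1)/5}+1$ for the even lengths. Triangles behave differently: $f(n,\set{3}) = (1/8+o(1))n^2$, see Gy\H{o}ri~\cite{G06} and Goorevitch and Holzman~\cite{GH}.

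Dong and Xu~\cite{DX} raised the problem of estimating $f(n,\set{k})$, and singled out the Hamiltonian case
\[
  h(n) := f(n,\set{n}).
\]
Rainbow Hamiltonian cycles are well understood when every color class is dense, as in the theorem of Joos and Kim~\cite{JK}. For $h(n)$, however, we know of no earlier estimate beyond the immediate bounds
\[
  n \le h(n) \le \binom{n-1}{2}+2.
\]
The first holds because a Hamiltonian cycle has $n$ edges. The second combines \cite[Proposition~3.1]{ABHJ} with Ore's bound~\cite{O61} on the size of a non-Hamiltonian graph. We show that $h(n)$ is quadratic.

\begin{theorem}\label{thm:main}
  Every family of $\floor{n(n+1)/4}+1$ Hamiltonian cycles in $K_n$ has a rainbow Hamiltonian cycle. On the other hand, there are families of $(1/16-o(1))n^2$ Hamiltonian cycles in $K_n$ that have none.
\end{theorem}

Thus $h(n) = \Theta(n^2)$; we do not determine the leading constant. The upper bound, proved in \cref{sec:upper}, comes from an extremal choice of a rainbow set. Most of the work is in the lower bound, which occupies \cref{sec:lower}. There we build a graph with quadratically many disjoint edge sets of a fixed size $\ell$, such that every Hamiltonian cycle contains one of them and avoids all the others. Giving each of these sets only $\ell-1$ colors rules out a rainbow Hamiltonian cycle.

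In \cref{sec:long} we use the construction to find the order of $f(n,A)$ for three other kinds of length constraints. \cref{sec:remarks} discusses the leading constant and cycles of a given odd length.

\section{Irredundant rainbow sets}\label{sec:upper}

In \cite[Propositions~2.1 and~3.1]{ABHJ}, rainbow cycles are found by taking a maximal rainbow set and examining a member of the family that it does not represent. We need a form of this argument in which elements that have become useless are discarded, so that their colors can be used again.

\begin{definition}
  Let $E$ be a finite set, and let $\PP \subseteq 2^E$ be closed under taking supersets. A \emph{completion} of $H \subseteq E$ is a set $F \subseteq E$ with $H \cup F \in \PP$. We call $H$ \emph{irredundant} if for every $e \in H$, some completion of $H$ is not a completion of $H \setminus \set{e}$.
\end{definition}

The next proposition is essentially the bound of Pohoata, Yang and Zhang~\cite{PYZ} on colorful Helly numbers, stated in different language. We include the short proof.

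\begin{proposition}\label{prop:irredundant}
  Suppose that every irredundant set not in $\PP$ has at most $m$ elements. Then every family of $m+1$ members of $\PP$ has a rainbow set in $\PP$.
\end{proposition}

\begin{proof}
  Write $\CC(H)$ for the set of completions of $H$, and note that $H \subseteq H'$ implies $\CC(H) \subseteq \CC(H')$. Among the rainbow sets $H$ that maximize $\abs{\CC(H)}$, choose one of least size. Subsets of $H$ are rainbow, so $H$ is irredundant.

  Suppose that $H \notin \PP$. Then $\abs{H} \le m$, and some member $M$ of the family is not represented in $H$. Since $M \in \CC(H)$, we may take a minimal $F \subseteq M$ in $\CC(H)$. This $F$ is nonempty and disjoint from $H$. For $e \in F$, the set $H \cup \set{e}$ is rainbow, and $F \setminus \set{e}$ belongs to $\CC(H \cup \set{e})$ but not to $\CC(H)$. This contradicts the choice of $H$.
\end{proof}

For Hamiltonicity, irredundant sets are controlled by the closure lemma of Bondy and Chv\'atal~\cite{BC}.

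\begin{lemma}[Bondy and Chv\'atal]\label{lem:closure}
  Let $u$ and $v$ be nonadjacent vertices of an $n$-vertex graph $G$ with $d_G(u)+d_G(v) \ge n$. If $G+uv$ is Hamiltonian, then so is $G$.
\end{lemma}

\begin{proof}[Proof of the upper bound in \cref{thm:main}]
  Let $\PP$ consist of the subsets of $E(K_n)$ that contain a Hamiltonian cycle, and let $H$ be irredundant. For each $uv \in H$ there is an $F$ such that $G := (H \setminus \set{uv}) \cup F$ is not Hamiltonian while $G+uv$ is. By \cref{lem:closure},
  \[
    d_H(u)+d_H(v) \le d_G(u)+d_G(v)+2 \le n+1.
  \]
  Summing over the edges of $H$ and applying the Cauchy--Schwarz inequality, we get
  \[
    \frac{4\abs{H}^2}{n} \le \sum_{v} d_H(v)^2 = \sum_{uv \in H} \bigl(d_H(u)+d_H(v)\bigr) \le (n+1)\abs{H}.
  \]
  Hence $\abs{H} \le n(n+1)/4$, and \cref{prop:irredundant} applies.
\end{proof}

\section{Families without a rainbow Hamiltonian cycle}\label{sec:lower}

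The lower bound in \cref{thm:main} follows from the next theorem by choosing first $t$ and then $r$ large.

\begin{theorem}\label{thm:construction}
  Fix integers $t \ge 2$ and $r \ge 2t$, and set $\ell := \frac12\binom{2t}{t}$. As $n \to \infty$, there is a family of
  \[
    \left(1-\frac1\ell\right)\frac{\binom{r-t}{t}}{\binom{r}{t}} \cdot \frac{n^2}{16} - O(n^{3/2})
  \]
  Hamiltonian cycles in $K_n$ with no rainbow Hamiltonian cycle.
\end{theorem}

We first need a way to impose side conditions on Hamiltonian cycles at the price of a few vertices.

\begin{definition}
  A \emph{literal} is a $0/1$ variable $\xi$ or its negation $1-\xi$. A \emph{clause} is an equation saying that a nonempty sum of literals equals $1$. A \emph{system} $\Phi$ on a graph $G$ is a set of clauses, each of whose variables is either an \emph{edge variable} $[e]$, with $e \in E(G)$, or an \emph{auxiliary variable}. The \emph{length} of $\Phi$ is the total number of occurrences of literals.

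  A Hamiltonian cycle $C$ of $G$ is \emph{admissible} if $\Phi$ has a solution in which each edge variable $[e]$ equals $1$ precisely when $e \in C$.
\end{definition}

The proof of the following lemma uses the exclusive-or gadget of Garey, Johnson and Tarjan~\cite{GJT}, in the twelve-vertex form familiar from NP-completeness proofs.

\begin{lemma}\label{lem:system}
  Let $\Phi$ be a system of length $L \ge 1$ on a simple graph $G$, and let $z$ be a vertex of degree $2$ whose edges do not occur in $\Phi$. Let $P$ be the set of edges of $G$ that neither occur in $\Phi$ nor contain $z$. Then for every $n \ge \abs{V(G)}+26L$ there is a simple $n$-vertex graph $G'$, with $P \subseteq E(G')$, such that
  \[
    \set{C' \cap P \colon C' \text{ is a Hamiltonian cycle of } G'} = \set{C \cap P \colon C \text{ is admissible}}.
  \]
\end{lemma}

\begin{proof}
  We allow parallel edges until the last step. Replace one of the edges at $z$ by a path, and replace each edge of this path by a nonempty \emph{bundle} of parallel edges, so that there are
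  \begin{itemize}[nosep]
    \item for each variable $\xi$ of $\Phi$, a bundle of two edges, labeled $\xi$ and $1-\xi$;
    \item for each clause, a bundle with one edge for each occurrence of a literal in it;
    \item some bundles consisting of a single edge, whose number is fixed below.
  \end{itemize}
  The vertex $z$ and the new vertices have only two neighbors each. Therefore a Hamiltonian cycle of the resulting multigraph amounts to a Hamiltonian cycle $C$ of $G$ together with a choice of one edge from each bundle. We assign values to the variables by declaring the labels of the chosen edges to be $1$.

  Next we form \emph{couples} of edges. For each edge variable $[e]$ of $\Phi$, couple $e$ with the edge labeled $1-[e]$. For each occurrence of a literal $\lambda$, couple the edge of that occurrence with the edge labeled $1-\lambda$. An edge may belong to several couples. A Hamiltonian cycle uses exactly one edge of each couple if and only if the edge variables agree with $C$, and the occurrences chosen in the clause bundles are precisely those with value $1$. Since one edge is chosen from each clause bundle, $C$ extends to such a cycle if and only if $C$ is admissible.

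  We enforce the couples one at a time. Given a couple $e = uu'$, $f = vv'$, replace its edges by paths $ua_1a_2a_3a_4u'$ and $vb_1b_2b_3b_4v'$, and for $i \in [4]$ add a vertex $c_i$ adjacent only to $a_i$ and $b_i$. Every Hamiltonian cycle of the new multigraph contains the four paths $a_ic_ib_i$. Its edges on the first path are therefore either $\set{ua_1, a_2a_3, a_4u'}$, in which case we call that path \emph{open}, or $\set{a_1a_2, a_3a_4}$. The same holds for the second path. If both paths were open, the cycle would contain the hexagon $a_2a_3c_3b_3b_2c_2$. If neither were open, it would contain the hexagon $a_1a_2c_2b_2b_1c_1$. So exactly one path is open. If it is the first, the cycle covers the twelve new vertices by
  \[
    u\,a_1c_1b_1b_2c_2a_2a_3c_3b_3b_4c_4a_4\,u',
  \]
  which plays the role of $e$. The other case is symmetric. Thus the new Hamiltonian cycles correspond to the old ones that use exactly one of $e$ and $f$, and corresponding cycles agree on all other old edges. In the couples not yet treated, we substitute $ua_1$ for $e$ and $vb_1$ for $f$.

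  Let $G'$ be the final multigraph. No edge of $P$ has been touched. All edges of the clause bundles, and at least one edge of each variable bundle, have been subdivided, so $G'$ is simple. There are at most $2L$ variable and clause bundles and at most $2L$ couples, and together they account for at most $26L$ new vertices. We choose the number of single-edge bundles to bring the total to $n$.
\end{proof}

We shall apply \cref{lem:system} with $L = O(\sqrt n)$. To select one of linearly many vertices with so short a system, we give each vertex two coordinates, which are enforced by different means: one by adjacency, and the other by the connectedness of a Hamiltonian cycle.

We also use the fact that two $t$-subsets of a $2t$-set are disjoint only if they are complementary. It partitions the edges of the Kneser graph into induced matchings of size $\ell$. Nearly complete graphs with such partitions are studied by Alon, Moitra and Sudakov~\cite{AMS}, and this elementary example is all we need.

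\begin{proof}[Proof of \cref{thm:construction}]
  A \emph{type} is a $t$-subset of $[r]$. Let $N := \binom rt$ be the number of types, and let $s$ be a large multiple of $4$. Implied constants depend only on $r$ and $t$. We proceed in four steps.

  \paragraph{Step 1: The graph.}
  For each type $T$ and each $\alpha \in [s]$, take a path on new vertices
  \[
    p\,z\,x_1y_1x_2y_2 \cdots x_sy_sx_{s+1}\,z'\,p',
  \]
  called the \emph{strand} $(T,\alpha)$. Its vertices $x_\beta$ and $y_\beta$ are denoted in full by $x_{T,\alpha,\beta}$ and $y_{T,\alpha,\beta}$. For each type $T$ and each $\beta \in [s]$, take a path $q_{T,\beta}\,w_{T,\beta}\,q'_{T,\beta}$ on new vertices, and call $w_{T,\beta}$ a \emph{hub}. Let $Q$ be the set of endpoints of all these paths, of both kinds. The graph $G$ consists of these paths and the following edges.
  \begin{itemize}
    \item All edges between two vertices of $Q$. The edge $pp'$ joining the ends of the strand $(T,\alpha)$ is its \emph{link}, denoted by $e_{T,\alpha}$.
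    \item The \emph{spokes} $w_{T,\beta}\,y_{T,\alpha,\beta}$, for all types $T$ and all $\alpha,\beta \in [s]$.
    \item The \emph{cross edges} $x_{S,\alpha,\beta}\,x_{T,\alpha',\beta'}$, whenever $S \cap T = \varnothing$ and $\beta+\beta' \equiv 0$ or $1 \pmod 4$.
  \end{itemize}
  Note that $\abs{V(G)} = Ns(2s+8)$, and that the vertices $z$ and $z'$ of each strand have degree $2$.

  \paragraph{Step 2: The side conditions.}
  A \emph{setting} is a tuple $\theta = (U,\alpha_1,\beta_1,\alpha_2,\beta_2)$, where $U$ is a $2t$-subset of $[r]$, the other four entries lie in $[s]$, and
  \[
    \beta_1+\beta_2 \equiv 1 \text{ or } 2 \pmod 4.
  \]
  There are $\binom{r}{2t}s^4/2$ settings. For a type $T \subseteq U$, put $\iota(T,U) := 1$ if $\min U \in T$, and $\iota(T,U) := 2$ otherwise. For each such $T$, with $i = \iota(T,U)$, we call the strand $(T,\alpha_i)$ and the hub $w_{T,\beta_i}$ \emph{active} in $\theta$. All other strands and hubs are inactive. A Hamiltonian cycle of $G$ \emph{obeys} $\theta$ if
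  \begin{enumerate}[nosep, label=(\alph*)]
    \item it contains the link of a strand exactly when the strand is active;
    \item it contains all the edges $w_{T,\beta}q_{T,\beta}$;
    \item it contains $w_{T,\beta}q'_{T,\beta}$ exactly when $w_{T,\beta}$ is inactive.
  \end{enumerate}

  \begin{claim*}
    There is a system $\Phi$ of length $O(s)$, involving only the edges named in (a)--(c), whose admissible cycles are those that obey some setting.
  \end{claim*}

  Let $\Omega$ be the set of triples $\omega = (U,\rho_1,\rho_2)$, where $U$ is a $2t$-subset of $[r]$ and $\rho_1,\rho_2 \in \mathbb{Z}/4\mathbb{Z}$ satisfy $\rho_1+\rho_2 \in \set{1,2}$. For $\omega \in \Omega$ and $i \in \set{1,2}$, introduce auxiliary variables $\mu_\omega$, $\xi_{\omega,i,\alpha}$ for $\alpha \in [s]$, and $\eta_{\omega,i,\beta}$ for those $\beta \in [s]$ with $\beta \equiv \rho_i \pmod 4$. For other $\beta$, read $\eta_{\omega,i,\beta}$ as $0$. The solutions of
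  \[
    \sum_{\omega \in \Omega} \mu_\omega = 1, \qquad
    \sum_{\alpha} \xi_{\omega,i,\alpha} = \mu_\omega, \qquad
    \sum_{\beta} \eta_{\omega,i,\beta} = \mu_\omega \qquad (\omega \in \Omega,\ i \in \set{1,2})
  \]
  are in bijection with the settings. Conditions (a)--(c) then read
  \[
    [e_{T,\alpha}] = \sum_{\omega} \xi_{\omega,\iota(T,U),\alpha}, \qquad
    [w_{T,\beta}q_{T,\beta}] = 1, \qquad
    1-[w_{T,\beta}q'_{T,\beta}] = \sum_{\omega} \eta_{\omega,\iota(T,U),\beta},
  \]
  where both sums run over the $\omega = (U,\rho_1,\rho_2) \in \Omega$ with $T \subseteq U$. An equation $\lambda = \lambda_1+\dots+\lambda_j$ between literals is the clause $(1-\lambda)+\lambda_1+\dots+\lambda_j = 1$. Since $N$ and $\abs{\Omega}$ do not depend on $s$, the total length is $O(s)$, as claimed.

  \paragraph{Step 3: The cross edges of a cycle.}
  Given a setting $\theta$, let $\delta := 0$ if $\beta_1+\beta_2 \equiv 1 \pmod 4$, and $\delta := 1$ otherwise. Define
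  \[
    E_\theta := \set{x_{S,\alpha_1,\beta_1+\delta}\;x_{U \setminus S,\alpha_2,\beta_2+\delta} \colon S \text{ is a type},\ \min U \in S \subseteq U}.
  \]
  This is a set of $\ell$ cross edges. The sets $E_\theta$ are pairwise disjoint, because any one edge of $E_\theta$ determines $\theta$. Indeed, the types of its ends determine $U$ and tell us which end carries $\alpha_1$. The sum of the last coordinates of its ends is congruent to $1-\delta$ modulo $4$, which determines $\delta$, and hence $\beta_1$ and $\beta_2$.

  \begin{claim*}
    If a Hamiltonian cycle $C$ obeys $\theta$, then its set of cross edges is $E_\theta$.
  \end{claim*}

  By (b) and (c), $C$ contains one spoke at each active hub and no other spoke. So the strands of a type $T$ together receive one spoke of $C$ if $T \subseteq U$, and none otherwise.

  Every edge of a strand contains $z$, $z'$ or some $y_\beta$, and apart from spokes each of these vertices has just its two strand edges. Thus a strand that receives no spoke is contained in $C$. An active strand cannot be contained in $C$, since together with its link it would form a shorter cycle inside $C$. Consequently, for each type $T \subseteq U$, the spoke of $C$ at $w_{T,\beta_i}$ ends in the active strand, at $y_{T,\alpha_i,\beta_i}$, where $i = \iota(T,U)$.

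  It follows that $C$ contains every inactive strand, and all but one edge of each active strand. The missing edge joins $y_{T,\alpha_i,\beta_i}$ to a vertex
  \[
    v_T \in \set{x_{T,\alpha_i,\beta_i},\ x_{T,\alpha_i,\beta_i+1}}.
  \]
  The vertices $x_{T,\alpha,\beta}$ lie only on strand edges and cross edges. Hence the cross edges of $C$ form a perfect matching of the vertices $v_T$ with $T \subseteq U$. A cross edge joins disjoint types, so $v_S$ is matched to $v_{U \setminus S}$.

  Finally, the last coordinates of $v_S$ and $v_{U \setminus S}$ add up to $\beta_1+\beta_2+j$, where $j \in \set{0,1,2}$ counts how many of the two vertices take the second option above. This sum must be $0$ or $1$ modulo $4$. If $\beta_1+\beta_2 \equiv 1$, this forces $j=0$, and if $\beta_1+\beta_2 \equiv 2$, it forces $j=2$. In both cases $v_Sv_{U \setminus S} \in E_\theta$, which proves the claim.

  \begin{claim*}
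    Every setting $\theta$ is obeyed by some Hamiltonian cycle.
  \end{claim*}

  For each type $T \subseteq U$, with $i = \iota(T,U)$, close the active strand into a cycle by its link, delete the edge $y_{\beta_i}x_{\beta_i+\delta}$, and attach the path $q_{T,\beta_i}w_{T,\beta_i}y_{\beta_i}$. The result is a path from $q_{T,\beta_i}$ to $x_{T,\alpha_i,\beta_i+\delta}$. The edges of $E_\theta$ join these paths in pairs. To the $\ell$ paths so obtained, add the inactive strands, the three-vertex paths through the inactive hubs, and the vertices $q'_{T,\beta_i}$ of the active hubs as one-vertex paths. We now have disjoint paths that cover $V(G)$ and have all their ends in the clique $Q$. Join them cyclically, in any order. Each joining edge connects ends of different paths, so it is not a link, and the resulting Hamiltonian cycle obeys $\theta$.

  \paragraph{Step 4: The family.}
  Let $L = O(s)$ be the length of $\Phi$. Given a large $n$, take the largest multiple $s$ of $4$ for which $\abs{V(G)}+26L \le n$, so that $Ns^2 = n/2 - O(\sqrt n)$. Apply \cref{lem:system} with the vertex $z$ of any strand, and regard $G'$ as a spanning subgraph of $K_n$. All cross edges belong to $P$. By the three claims, the cross edges of any Hamiltonian cycle of $G'$ form one of the sets $E_\theta$, and for every $\theta$ there is a Hamiltonian cycle $C_\theta$ of $G'$ whose cross edges form $E_\theta$.

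  Let $\EE$ consist of $\ell-1$ copies of $C_\theta$ for each setting $\theta$. A Hamiltonian cycle in the union of $\EE$ lies in $G'$, and so it contains some $E_\theta$. The only members of $\EE$ that meet these $\ell$ edges are the $\ell-1$ copies of $C_\theta$. Hence the cycle is not rainbow. Since $\ell\binom{r}{2t} = \frac12 N\binom{r-t}{t}$, we have
  \[
    \abs{\EE} = (\ell-1)\binom{r}{2t}\frac{s^4}{2} = \left(1-\frac1\ell\right)\frac{\binom{r-t}{t}}{N} \cdot \frac{(Ns^2)^2}{4},
  \]
  which is the required size.
\end{proof}

\begin{remark}
  Repeated cycles are not essential here. For large $s$, the paths in the last claim can be joined in at least $\ell-1$ ways, and the joining edges belong to $P$. The copies of $C_\theta$ may therefore be replaced by distinct cycles.
\end{remark}

\section{Rainbow long cycles}\label{sec:long}

The Hamiltonian case gives a lower bound for every set of allowed lengths.

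\begin{proposition}\label{prop:glue}
  There is an absolute constant $c>0$ such that $f(n,A) \ge ckn$ for every nonempty $A \subseteq \set{3,\dots,n}$, where $k := \min A$.
\end{proposition}

\begin{proof}
  Place $\floor{(n-1)/(k-1)}$ copies of $K_k$ in $K_n$ so that they share one vertex and are otherwise disjoint. In each copy, take $h(k)-1$ Hamiltonian cycles with no rainbow Hamiltonian cycle. Any cycle in the union lies in a single copy. If its length is in $A$, then it is Hamiltonian in that copy, and so it is not rainbow. Thus
  \[
    f(n,A) > \floor*{\frac{n-1}{k-1}}\bigl(h(k)-1\bigr) \ge \frac{n}{2k}\bigl(h(k)-1\bigr).
  \]
  By \cref{thm:main} for large $k$, and by $h(k) \ge k$ for the remaining values, there is a $c>0$ with $h(k)-1 \ge 2ck^2$ for all $k \ge 3$.
\end{proof}

This bound has the right order whenever $O(kn)$ edges force a cycle with length in $A$.

\begin{theorem}\label{thm:long}
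  Let $3 \le k \le n$. In each of the following cases $f(n,A) = \Theta(kn)$, with absolute implied constants.
  \begin{enumerate}[nosep, label=(\alph*)]
    \item $A = \set{k,k+1,\dots,n}$.
    \item $A$ is the set of multiples of $k$ in $\set{3,\dots,n}$.
    \item $A = \set{k}$, where $k$ is even and $k \ge \log_2 n$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The lower bounds are given by \cref{prop:glue}. For the upper bounds, by \cref{prop:irredundant} it is enough to show that an $n$-vertex graph with no cycle of length in $A$ has $O(kn)$ edges.

  In case (a), it has at most $(k-1)(n-1)/2$ edges by the Erd\H{o}s--Gallai theorem~\cite{EG}. For (b), Verstra\"ete~\cite{V00} proved that a graph of average degree at least $8k$ contains cycles of $k$ consecutive even lengths. One of these lengths is divisible by $k$, so our graph has fewer than $4kn$ edges. For (c), Bondy and Simonovits~\cite{BS} proved that an $n$-vertex graph with no cycle of length $2j$ has at most $100jn^{1+1/j}$ edges. With $j = k/2$ and $k \ge \log_2 n$, this is at most $200kn$.
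\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The leading constant}

The two bounds in \cref{thm:main} differ asymptotically by a factor of $4$, and we do not know whether $h(n)/n^2$ converges. \cref{prop:irredundant} alone cannot bring the upper constant below $1/8$, because a clique $H$ on $\ceil{n/2}$ vertices is irredundant for Hamiltonicity. Indeed, given $uv \in H$, take a Hamiltonian path $F$ of $K_n$ from $u$ to $v$ in which no two vertices of the clique are consecutive. The vertices outside the clique have degree $2$ in $H \cup F$, so $F+uv$ is the only Hamiltonian cycle of $H \cup F$.

\subsection{Cycles of a given odd length}

The parity assumption in \cref{thm:long}(c) is needed, as the following extension of the construction for triangles in \cite{G06,GH} shows. Let $k$ be odd. Take $a$ disjoint paths with $k-1$ vertices each, and $b$ further vertices. For each path and each further vertex $v$, form a $k$-cycle by joining $v$ to both ends of the path. An odd cycle in the union must traverse one of the paths entirely. If it has length $k$, then it is one of the $ab$ given cycles, and its two edges at $v$ belong to no other member of the family. So there is no rainbow $k$-cycle.

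Devoting about half of the vertices to the paths, and combining the result with \cref{prop:glue}, gives
\[
  f(n,\set{k}) = \Omega\left(kn + \frac{n^2}{k}\right) \qquad \text{for odd } k.
\]
Since $f(n,A) \le \binom n2+1$ for every $A$, this is the right order when $k$ is bounded and when $k$ is linear in $n$. It would be interesting to know whether it is the right order in between.

\end{document}
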